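# Exact ROI CT Reconstruction from Polylogarithmically Many Views via Sequential Residual Refinement

Claude

*Autonomous unpublished manuscript*

***Abstract*—Hybrid classical-quantum methods reconstruct a region of interest (ROI) in computed tomography (CT) by subtracting a coarse background and solving a binary optimization problem. They have no recovery guarantee, and the number of views they need is unknown. We give a sequential residual refinement method that provably recovers every ROI pixel in polynomial time, without quantum resources. For a discrete $N\times N$ image whose edges consist of a fixed number of convex or concave arcs, $O(\log^6N\,(\log\log N)^2)$ randomized views suffice. For straight edges, $O(\log N)$ views suffice. The detector bins are as wide as the pixels, and each bin may contain adversarial noise of a size independent of $N$. Existing sampling and compressed-sensing guarantees require a number of angles at least proportional to $N$ for such images. A second method, which uses sub-pixel detector shifts and needs lower noise, recovers any discrete image with at most $m$ jumps per row from $O(m\log^2N)$ views. This count is optimal up to logarithmic factors. The results are asymptotic, and no experiments are reported.**

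## I. Introduction

Computed tomography (CT) recovers the interior of an object from its X-ray projections. Each projection costs dose and time, and often only a region of interest (ROI) matters. The rays through the ROI also cross the background, however, so a background that is poorly determined by few views can corrupt the ROI.

Lee, Lee, and Jun [1] addressed this problem by computing a coarse image, subtracting its projection outside the ROI, and fitting the residual by quadratic unconstrained binary optimization (QUBO). Their best pipeline reconstructed a $60\times60$ ROI of a $180\times180$ phantom without error. Its coarse stage used 180 views, as many as the image has columns. They left open how far that number can be reduced.

This paper answers the question for images with geometrically simple edges. We subtract only pixels that are already known, and we decide the remaining pixels one at a time. The difficulty is that a few views nearly tangent to an edge dominate the backprojection. Keeping them gives a large variance, while discarding them gives a bias. We suppress them with a rational weight that is analytic in the slope of the view. Such a weight moves almost all of the bias onto rows that have already been subtracted.

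The contributions are as follows.

1. With one view per angle and a constant noise level, a polylogarithmic number of views gives exact recovery of the whole image, and hence of any ROI (Theorem 1).
2. If a margin around the ROI is known, the background may be real-valued and is never reconstructed. For straight edges, the number of views is then independent of $N$ (Theorem 1).
3. With sub-pixel detector shifts, convexity is unnecessary, and the number of views is optimal up to logarithmic factors (Theorems 2 and 3).

## II. Background and Related Work

### A. CT Reconstruction From Few Views

Classical sampling theory calls for a number of angles proportional to $N$ [5]. Phase-transition studies show numerically that piecewise constant images need far fewer [6], [7].

The strongest general guarantee we know is due to Alberti, Felisi, Santacesaria, and Trapasso [4]. They stably recover an image with $s$ nonzero wavelet coefficients from a number of random angles proportional to $s$, up to logarithmic factors. One long edge typically makes $s$ at least proportional to $N$. For example, when $N$ is a power of two, the triangle $\{q_1\le q_2\}$ has at least $N/2$ nonzero Haar coefficients. Theorem 1 recovers this image from $O(\log N)$ views.

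In discrete tomography, four suitable directions determine a single convex lattice set [8], and four directions chosen for the grid determine a binary image [9]. These theorems use exact sums along individual lattice lines. In [9], the spacing of those lines shrinks as the grid grows. Our setting has overlapping objects, noise, and bins one pixel wide.

### B. QUBO-Based ROI Reconstruction

A follow-up to [1] uses 54 views and simulated annealing on 10,800 binary variables [2]. In one of its three ROI instances, an image with 15 wrong pixels has lower energy than the true image, so even a perfect optimizer would fail. Wang et al. [3] keep the size of each QUBO fixed by encoding update decisions, and they obtain accurate approximate reconstructions. None of these studies proves exact recovery from a stated number of views.

### C. From Coarse Subtraction to Sequential Refinement

Our method draws on several known ideas. The residual projection is taken from [1], and the use of a known subregion comes from interior tomography [10]. Subtracting earlier decisions is decision-feedback equalization [11]. Damping unreliable boundary values by an analytic factor underlies Carleman's formulas [12]. We handle the data-dependent weight by the sample-compression argument of [13].

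Theorem 2 combines the detection of corners in differentiated projections [14] with the hash-and-median principle of Count-Sketch [15]. Theorem 3 is a standard counting argument. To our knowledge, the weighted reconstruction rule and the view bounds of Theorems 1 and 2 are new.

## III. Method

### A. Problem Setup

An image is a function $x:\mathbb Z^2\to[0,1]$ that vanishes outside $\{1,\dots,N\}^2$, where $N\ge2$. Pixel $q=(q_1,q_2)$ is the unit square centered at $q$. The ROI is a rectangle $\Omega$ in the grid. On $\Omega$, the image takes values in a known set $\mathcal A\subset[0,1]$ of at least two attenuation levels. This set contains $0$, and its elements are at least $\Delta$ apart. Throughout, $C$ and $c$ denote positive constants that depend only on $\Delta$ and may change from line to line.

Write $q\prec p$ if $q_2<p_2$, or if $q_2=p_2$ and $q_1<p_1$. Let $\Omega^+$ be the set of pixels within $\ell^\infty$ distance $R$ of $\Omega$. The *margin of width $R$* consists of the pixels of $\Omega^+\setminus\Omega$ that precede the last pixel of $\Omega$. We assume that the values on the margin are known.

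If the entire image is discrete, as in [1], we can take $\Omega$ to be the whole grid. The margin then lies outside the grid and is zero, so no pixel of the object has to be known in advance.

### B. Phantom Class and Measurement Setup

Let $Dx(q)=x(q)-x(q_1-1,q_2)$. An *arc* is a set

$$\{q\in\mathbb Z^2:\ q_2\in I,\ |q_1-\alpha(q_2)|\le1\},$$

where $I\subset[1,N]$ is an interval and $\alpha$ is convex or concave on $I$. The arc is *straight* if $\alpha$ is affine. An image *has $m$ arcs*, with $m\ge1$, if $|Dx|\le1/N$ outside a union of $m$ arcs.

The arcs are unknown and may touch or cross. A weighted sum of $n$ indicator functions of convex bodies, sampled at pixel centers, has $2n$ arcs. Thus the Shepp–Logan phantom has 20 arcs at every resolution. We set

$$k=\begin{cases}m+3,&\text{if all arcs are straight},\\ 2(m+3)\lceil\log_2N\rceil,&\text{otherwise.}\end{cases}\tag{1}$$

Let $n_\theta=(\cos\theta,\sin\theta)$. The projection $P_x(\theta,s)$ is the integral of the image over the strip $\{v:|v\cdot n_\theta-s|\le1/2\}$. Hence

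$$P_x(\theta,s)=\sum_qx(q)\,\varphi_\theta(s-q\cdot n_\theta),$$

where the pixel footprint $\varphi_\theta$ has Fourier transform

$$\hat\varphi_\theta(\omega)=\operatorname{sinc}\frac\omega2\,\operatorname{sinc}\frac{\omega\cos\theta}2\,\operatorname{sinc}\frac{\omega\sin\theta}2,\qquad \operatorname{sinc}u=\frac{\sin u}u.$$

A *view* is one exposure with an angle $\theta_j$ and a known detector offset $\sigma_j$. It records

$$b_j(l)=P_x(\theta_j,l+\sigma_j)+e_j(l),\qquad l\in\mathbb Z,\quad |e_j(l)|\le\varepsilon\le1.\tag{2}$$

Bins that miss the grid are set to zero. The noise may depend arbitrarily on the image and on all the views.

We say that $V$ views are *randomized* if all angles and offsets are independent, each offset is uniform on $[0,1)$, and the average of the $V$ angle distributions is uniform on $(-\pi/2,\pi/2)$. For example, one may draw one angle uniformly from each of $V$ equal subintervals. We write $t=\tan\theta$ and $t_j=\tan\theta_j$.

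### C. Reconstruction Filter

For a function $g$, write $\check g(y)=\frac1{2\pi}\int g(\xi)e^{iy\xi}d\xi$. Fix a smooth $\chi$ supported in $[-3\pi/2,3\pi/2]$ whose $2\pi$-translates sum to 1. Then $\check\chi(l)=\mathbf 1_{l=0}$ for integers $l$.

Fix also a smooth real function $\beta$, compactly supported in $(0,\pi)$, that equals 1 on the part of this interval where $\sin\xi\ge1/4$. Put $a(\xi)=(1-e^{2i\xi})^\nu\beta(\xi)$, with the integer $\nu=\nu(\Delta)$ chosen so that

$$\sum_{l\ge0}\bigl|2\operatorname{Re}\check a(l)-\mathbf 1_{l=0}\bigr|\le\Delta/16.\tag{3}$$

To see that this is possible, note that for $l\ge0$,

$$\mathbf 1_{l=0}-2\operatorname{Re}\check a(l)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-e^{2i\xi})^\nu\bigl(1-\beta(|\xi|)\bigr)e^{il\xi}\,d\xi.$$

The factor multiplying $e^{il\xi}$ is smooth, periodic, and supported where $|1-e^{2i\xi}|\le1/2$. Its $C^2$ norm is $O(\nu^22^{-\nu})$, and therefore so is the $\ell^1$ norm of its Fourier coefficients.

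Let $H(\xi)=a(\xi_1)\chi(\xi_2)$, and define

$$\psi_\theta(s)=\frac1{4\pi}\int_0^\infty\frac{\omega H(\omega n_\theta)}{\hat\varphi_\theta(\omega)}\,e^{i\omega s}\,d\omega.\tag{4}$$

On the support of $H$ we have $c\le\xi_1\le\pi$ and $|\xi|\le1.81\pi$. Thus $\hat\varphi_\theta$ is bounded below where it is used, and the spectrum of $\psi_\theta$ lies in a fixed compact subset of $(0,2\pi)$. The function $\psi_\theta$ decays faster than any power of $s$, uniformly in $\theta$. There is also a constant $T$ such that $\psi_\theta=0$ when $|t|>T$.

### D. Residual Projection and Sequential Refinement

The method has two parameters,

$$\gamma=c_1/k,\qquad M=2C_1k/\gamma,$$

where $c_1$ and $C_1$ depend only on $\Delta$ and are fixed in Section IV. It visits the pixels $p\in\Omega$ in the order $\prec$ and performs four steps.

1. Subtract from each $b_j$ the projection of the known or decided pixels $\{q\in\Omega^+:q\prec p\}$. Call the result $b_j^{\rm res}$.

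2. Compute the single-view backprojections
$$\tilde Z_j=\sum_l\psi_{\theta_j}(l+\sigma_j-p\cdot n_{\theta_j})\,b_j^{\rm res}(l).$$

3. Start with $w\equiv1$, and scan the views in order of decreasing $|\tilde Z_j|$. Whenever $|w(t_j)\tilde Z_j|>M$, *select* view $j$ and multiply $w(t)$ by
$$\frac{t-t_j}{t-t_j+i\gamma}.$$

4. Assign to $p$ the level in $\mathcal A$ nearest to
$$\hat x(p)=\frac2V\operatorname{Re}\sum_{j=1}^Vw(t_j)\tilde Z_j.\tag{5}$$

After the margin has been subtracted, each pixel requires $O(V(N+k+\log V))$ arithmetic operations and evaluations of $\psi_\theta$ and $\varphi_\theta$.

## IV. Theoretical Results

### A. Exact Recovery With One View per Angle

**Theorem 1.** *There are constants $C,\varepsilon_0>0$, depending only on $\Delta$, with the following property. Fix an image with $m$ arcs and a number $\delta\in(0,1)$. Let $k$ be given by (1), and suppose that the margin of width $R=\lceil Ck^4\rceil$ is known. Take*

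$$V\ge Ck^5\ln k\,\Bigl(k\ln k+\ln\frac{|\Omega|}\delta\Bigr)\tag{6}$$

*randomized views. Then, with probability at least $1-\delta$, the method recovers every pixel of $\Omega$ exactly, for all noise with $\varepsilon\le\varepsilon_0$.*

In particular, the ROI root mean square error and mean absolute error are both zero. Taking $\Omega$ to be the whole grid and $\delta=1/N$ gives the following.

**Corollary 1.** *For fixed $m$ and $\Delta$, an $\mathcal A$-valued image with $m$ arcs is recovered exactly from $O(\log^6N\,(\log\log N)^2)$ randomized views, with probability at least $1-1/N$ and with no pixel known in advance. If the arcs are straight, $O(\log N)$ views suffice.*

The proof uses three lemmas. Fix $p\in\Omega$, and let $z$ be the image $x$ with the pixels $\{q\in\Omega^+:q\prec p\}$ set to zero. The image $z$ does not depend on the views. Define

$$Z(\theta,\sigma)=\sum_l\psi_\theta(l+\sigma-p\cdot n_\theta)P_z(\theta,l+\sigma),\qquad Z_j=Z(\theta_j,\sigma_j).$$

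In the lemmas, $\tilde Z_j$ denotes the value computed when all earlier decisions are correct. The decay of $\psi_\theta$ then gives

$$|\tilde Z_j-Z_j|\le C\varepsilon.\tag{7}$$

The symbol $\mathbb E$ denotes the mean over a uniform angle and an independent uniform offset.

### B. Bias of the Analytic Weight

**Lemma 1.** *Let $w$ be a finite product of factors $(t-\tau_l)/(t-\tau_l+i\gamma_l)$, where $\tau_l\in\mathbb R$ and $0<\gamma_*\le\gamma_l\le1$. Put $\Gamma=\sum_l\gamma_l$. Then*

$$\bigl|2\operatorname{Re}\mathbb E[w(t)Z]-x(p)\bigr|\le\frac\Delta{16}+C\sqrt\Gamma+C\gamma_*^{-10}R^{-8}.$$

*Proof.* Averaging over $\sigma$ turns the sum over bins into an integral. By (4),

$$\int_0^1Z\,d\sigma=\sum_{d\in\mathbb Z^2}z(p+d)\,\frac1{4\pi}\int_0^\infty\omega H(\omega n_\theta)e^{i\omega d\cdot n_\theta}d\omega.$$

Averaging over $\theta$ and using polar coordinates gives

$$\mathbb E[wZ]=\sum_dz(p+d)\kappa_w(d),\qquad \kappa_w(d)=\frac1{4\pi^2}\int H(\xi)\,w(\xi_2/\xi_1)\,e^{id\cdot\xi}d\xi.\tag{8}$$

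We split this sum at $d=0$ and use $|z|\le1$.

*Earlier pixels.* If $d\prec0$ and $\|d\|_\infty\le R$, then $z(p+d)=0$. On the half-plane $\operatorname{Im}t\ge-\gamma_*/2$, the function $w$ is analytic and $|w|\le1$. Cauchy's estimates therefore bound its first ten derivatives on $\mathbb R$ by $C\gamma_*^{-10}$. Integration by parts gives $|\kappa_w(d)|\le C\gamma_*^{-10}|d|^{-10}$. Hence the terms with $d\prec0$ contribute at most $C\gamma_*^{-10}R^{-8}$.

*The remaining pixels.* For the weight $w\equiv1$, the kernel is $\kappa_1(d)=\check a(d_1)\mathbf 1_{d_2=0}$. By (3),

$$\Bigl|2\operatorname{Re}\sum_{d\succeq0}z(p+d)\kappa_1(d)-x(p)\Bigr|\le\Delta/16.$$

It remains to prove that

$$\sum_{d:\,d_2\ge0}|\kappa_w(d)-\kappa_1(d)|\le C\sqrt\Gamma.\tag{9}$$

The rational function $w-1$ vanishes at infinity and has all its poles in the lower half-plane. Partial fractions therefore give

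$$w(t)=1+\int_0^\infty g(\lambda)e^{i\lambda t}d\lambda,\qquad g\in L^1\cap L^2.$$

Since $1-w(t)=i\Gamma/t+O(t^{-2})$, closing a contour in the upper half-plane yields $\int_{\mathbb R}\operatorname{Re}(1-w)\,dt=\pi\Gamma$. Since $|w|\le1$, we also have $|1-w|^2\le2\operatorname{Re}(1-w)$. Plancherel's identity now gives $\|g\|_2^2\le\Gamma$.

Substituting the representation of $w$ into (8), we obtain

$$\kappa_w(d)-\kappa_1(d)=\frac1{2\pi}\int_0^\infty g(\lambda)\int a(\xi)\,\check\chi\Bigl(d_2+\frac\lambda\xi\Bigr)e^{id_1\xi}\,d\xi\,d\lambda.$$

For $d_2\ge0$, the argument of $\check\chi$ is at least $d_2+\lambda/\pi$. The function $\check\chi$ and its derivatives decay faster than any power. We integrate by parts twice in $\xi$ when $d_1\neq0$, and estimate directly when $d_1=0$. The inner integral is then bounded by

$$\frac{C(1+\lambda)^2}{(1+|d_1|)^2(1+d_2+\lambda)^5}\le\frac C{(1+|d_1|)^2(1+d_2)^2(1+\lambda)}.$$

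Summing over $d$ and applying the Cauchy–Schwarz inequality in $\lambda$ proves (9). ∎

### C. Size of a Single View

**Lemma 2.** *There are slopes $\tau_1,\dots,\tau_k\in[-T,T]$, not depending on the views, and a constant $C_1$, such that for all $\theta$ and $\sigma$,*

$$|Z(\theta,\sigma)|\le C_1\sum_{l=1}^k\frac1{|t-\tau_l|}.\tag{10}$$

*The same bound holds for $\tilde Z_j$ at $t=t_j$.*

*Proof.* We may assume $|t|\le T$, since both quantities vanish otherwise. By Poisson summation and the location of its spectrum, $\psi_\theta$ satisfies $\sum_l\psi_\theta(s+l)=0$. Thus $\Psi(s)=\sum_{l\ge0}\psi_\theta(s+l)$ obeys $|\Psi(s)|\le C(1+|s|)^{-3}$ on all of $\mathbb R$. Summation by parts gives

$$Z=\sum_l\Psi(l+\sigma-p\cdot n_\theta)\bigl[P_z(\theta,l+\sigma)-P_z(\theta,l+\sigma-1)\bigr].$$

For almost every $s$, the quantity $\cos\theta\,\partial_sP_z(\theta,s)$ is the sum over $q$ of $Dz(q)$ times the length of the left side of pixel $q$ inside the strip. Hence

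$$|P_z(\theta,s)-P_z(\theta,s-1)|\le C\sum_{q:\,|q\cdot n_\theta-s|\le3}|Dz(q)|,$$

and consequently

$$|Z|\le C\sum_d\frac{|Dz(p+d)|}{(1+|d_1+td_2|)^3}.\tag{11}$$

Passing from $x$ to $z$ creates jumps only in two columns and at $p$. Thus $z$ has $m+3$ arcs, and the three new arcs are straight. Outside the arcs, each of the $N$ rows contributes at most $C/N$ to (11).

Now consider one arc, in coordinates centered at $p$. It has at most three pixels per row, and $|Dz|\le1$. Its contribution is therefore at most

$$C\sum_y(1+|F(y)|)^{-3},\qquad F(y)=\alpha(y)+ty,$$

where $y$ runs over the rows of the arc. The term $y=0$ is at most 1. Divide the other rows into at most $2\lceil\log_2N\rceil$ blocks $\pm[Y,2Y)$, where $Y$ is a power of two.

We claim that each nonempty block has a slope $\tau$, independent of $t$, such that for all $v>0$,

$$\#\{y\text{ in the block}:|F(y)|\le v\}\le\frac{8v}\zeta+2,\qquad\zeta=|t-\tau|.\tag{12}$$

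After reflections we may assume that $y>0$ and that $\alpha$ is convex. Let $y_*$ minimize $\alpha(y)/y$ over the block, and put $\tau=-\alpha(y_*)/y_*$. There are three cases.

- If $v\ge\zeta Y/2$, the entire block has at most $Y\le2v/\zeta$ elements.
- If $v<\zeta Y/2$ and $t>\tau$, then $F\ge\zeta Y>v$ on the block, and the set is empty.
- If $v<\zeta Y/2$ and $t<\tau$, then $F(y_*)\le-\zeta Y$. Take $y,y'$ in the set, with $y$ strictly between $y_*$ and $y'$. Convexity gives
$$\frac{2v}{|y'-y|}\ge\frac{F(y')-F(y)}{|y'-y|}\ge\frac{F(y)-F(y_*)}{|y-y_*|}\ge\frac\zeta2.$$
Hence each side of $y_*$ contains at most $4v/\zeta+1$ elements of the set.

This proves (12). For a straight arc, (12) holds over the whole arc with the single slope $\tau=-\alpha'$.

Applying (12) with $v=1,2,4,\dots$ bounds the contribution of each block, or each straight arc, by $C(1+1/\zeta)$. By (1), at most $k$ slopes have been introduced. Pad the list to length $k$, and move each slope to the nearest point of $[-T,T]$, which does not increase $\zeta$. Now $\zeta\le2T$ and $k\ge m+3$, so all the constant terms are absorbed in the right side of (10). The error (7) is absorbed in the same way. ∎

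**Lemma 3.** *Step 3 selects at most $k$ views. Its final weight satisfies $|w(t_j)\tilde Z_j|\le M$ for all $j$.*

*Proof.* Every factor has modulus at most 1 on $\mathbb R$, and a selected view receives weight zero. This proves the second statement.

Assign each selected view to its nearest $\tau_l$. By Lemma 2, its distance from that slope is at most $C_1k/|\tilde Z_j|$. Suppose that $j$ and a later selected view $j'$ are assigned to the same slope. Since $|\tilde Z_j|\ge|\tilde Z_{j'}|$, we have $|t_j-t_{j'}|\le2C_1k/|\tilde Z_{j'}|$. When $j'$ was scanned, the current weight therefore satisfied

$$|w(t_{j'})\tilde Z_{j'}|\le\frac{|t_j-t_{j'}|}\gamma\,|\tilde Z_{j'}|\le M.$$

This contradicts the selection of $j'$. ∎

### D. Proof of Theorem 1

The algorithm does not know the slopes $\tau_l$. For the analysis, we introduce a second weight that vanishes at them. Let $\gamma'=c_2/(k^3\ln k)$, where $0<c_2\le c_1\le1$, and put

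$$w_0(t)=\prod_{l=1}^k\frac{t-\tau_l}{t-\tau_l+i\gamma'},\qquad\rho(t)=\sum_{l=1}^k\frac1{|t-\tau_l+i\gamma'|}.$$

Each factor of $w_0$ has modulus at most 1. Lemma 2 and a telescoping sum give

$$|w_0Z|\le C_1\rho,\qquad|1-w_0|\le\gamma'\rho.\tag{13}$$

Under $\mathbb E$, the slope $t$ has density $1/(\pi(1+t^2))$. Direct integration and Minkowski's inequality give

$$\rho\le k/\gamma',\qquad\mathbb E\rho\le Ck\ln(2/\gamma'),\qquad\mathbb E\rho^2\le k^2/\gamma'.\tag{14}$$

*Concentration.* We use Bernstein's inequality [16] in the following form. If independent real variables satisfy $|X_j|\le B$ and their second moments sum to at most $Vv$, then their sum differs from its mean by more than $V\eta$ with probability at most

$$2\exp\Bigl(-\frac{V\eta^2}{2v+4B\eta/3}\Bigr).$$

Fix $S\subset\{1,\dots,V\}$ with $|S|\le k$, and let $w_S$ be the weight obtained by selecting exactly the views in $S$. Condition on those views. Then $w_S$ is fixed, and the variables

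$$X_j=2\operatorname{Re}\bigl[w_S(t_j)w_0(t_j)Z_j\bigr]$$

vanish for $j\in S$ and are independent for $j\notin S$. By (13) and (14), we may take $B=2C_1k/\gamma'$ and $v=4C_1^2k^2/\gamma'$.

Because the angle distributions average to the uniform distribution, the conditional mean of $V^{-1}\sum_jX_j$ is within $kB/V$ of $2\operatorname{Re}\mathbb E[w_Sw_0Z]$. By (6), $kB/V\le\Delta/16$. Hence, except with probability $2e^{-cV\gamma'/k^2}$,

$$\Bigl|\frac1V\sum_jX_j-2\operatorname{Re}\mathbb E[w_Sw_0Z]\Bigr|\le\frac\Delta8.\tag{15}$$

With the same bound on the failure probability,

$$\frac1V\sum_j\rho(t_j)\le\mathbb E\rho+1.\tag{16}$$

There are at most $(V+1)^k$ sets $S$. Thus (15) and (16) hold for all $S$ and all $p\in\Omega$, except with probability at most

$$4|\Omega|(V+1)^k\exp\Bigl(-\frac{cV}{k^5\ln k}\Bigr).$$

This is at most $\delta$ when the constant in (6) is large enough. The event just described depends only on the image, the angles, and the offsets. Assume from now on that it holds.

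*Induction.* Suppose that all pixels of $\Omega$ before $p$ have been decided correctly. By Lemma 3, the algorithm's weight $w$ equals $w_S$ for some $S$ with $|S|\le k$. With all weights evaluated at $t_j$, write

$$w\tilde Z_j=ww_0Z_j+(1-w_0)\,w\tilde Z_j+ww_0(\tilde Z_j-Z_j).$$

We bound the contributions of these three terms to (5).

By (15), the first contribution is within $\Delta/8$ of $2\operatorname{Re}\mathbb E[ww_0Z]$. Lemma 1 applies to $ww_0$ with $\Gamma\le2c_1$ and $\gamma_*=\gamma'$. Choose $c_1$ so that its term $C\sqrt\Gamma$ is at most $\Delta/16$. Since $\gamma'^{-10}=c_2^{-10}k^{30}\ln^{10}k$, taking $R$ to be a large enough multiple of $k^4$ makes its last term at most $\Delta/16$. The first contribution is then within $5\Delta/16$ of $x(p)$.

By Lemma 3, (13), (14), and (16), the second contribution has modulus at most

$$2M\gamma'(\mathbb E\rho+1)\le\frac{Cc_2}{c_1}\cdot\frac{\ln(2k^3\ln k/c_2)}{\ln k}.$$

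For small enough $c_2$, this is at most $\Delta/16$ for all $k\ge4$.

By (7), the third contribution has modulus at most $C\varepsilon_0$, which we make at most $\Delta/16$.

The constants are chosen in this order: $C_1$, $c_1$, $c_2$, and finally $\varepsilon_0$ and the constants in $R$ and $V$. Adding the three bounds gives

$$|\hat x(p)-x(p)|\le7\Delta/16<\Delta/2.$$

Rounding therefore returns $x(p)$, which completes the induction. ∎

### E. Nearly Optimal Recovery With Detector Shifts

If several offsets may be recorded at the same angle, no condition on the shape of the edges is needed. Each offset is counted as a separate view.

**Theorem 2.** *Fix $\delta\in(0,1)$ and an image for which $Dx$ has at most $m$ nonzero entries in each row. Suppose that the margin of width 1 is known. Let*

$$J=\lceil8\ln(|\Omega|/\delta)\rceil,\qquad L=\lceil640\,m(3+2\ln N)\rceil.$$

*Draw $J$ independent angles uniformly from $[\pi/6,\pi/3]$, and record each with the offsets $0,1/L,\dots,(L-1)/L$. With probability at least $1-\delta$, a polynomial-time method recovers $\Omega$ exactly from these $JL$ views, for all noise with $\varepsilon<\Delta/(8L^2)$.*

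*Proof.* Let $\mu(q)=Dx(q)-Dx(q_1,q_2-1)$ and $v_q=q-(\frac12,\frac12)$. The mixed derivative of the piecewise constant image is a sum of point masses $\mu(q)$ at the corners $v_q$. Therefore

$$\cos\theta\sin\theta\ \partial_s^2P_x(\theta,s)=\sum_q\mu(q)\,\mathbf 1\{|v_q\cdot n_\theta-s|\le1/2\}.\tag{17}$$

Fix $p\in\Omega$, and put $h=1/L$ and $s_*=v_p\cdot n_\theta-1/2$. The term $q=p$ in (17) jumps by $\mu(p)$ at $s_*$. Call $\theta$ *clean* if no other nonzero term jumps within $3h$ of $s_*$.

Let $s_0$ be the largest multiple of $h$ not exceeding $s_*$, and let $y_l$ be the measurement at $s_0+lh$. Define

$$\hat\mu_\theta=\frac{\cos\theta\sin\theta}{h^2}\bigl[(y_3-2y_2+y_1)-(y_0-2y_{-1}+y_{-2})\bigr].$$

For a clean angle, $P_x$ is quadratic on each of $[s_*-3h,s_*]$ and $[s_*,s_*+3h]$. Hence $|\hat\mu_\theta-\mu(p)|\le4\varepsilon/h^2<\Delta/2$.

The corner of pixel $p+d$, with $d\ne0$, can spoil an angle only if $d\cdot n_\theta$ is within $3h$ of $0$ or $-1$. Note that $3h\le0.1$. If $|d|=1$, this is impossible, because $|d\cdot n_\theta|\in[1/2,\sqrt3/2]$. If $|d|\ge\sqrt2$, then at any such angle

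$$|\partial_\theta(d\cdot n_\theta)|\ge\sqrt{|d|^2-1.21}\ge0.62|d|.$$

There are two target intervals of length $6h$, and $d\cdot n_\theta$ has at most two monotone pieces on $[\pi/6,\pi/3]$. The probability that $d$ spoils the angle is thus at most

$$\frac6\pi\cdot\frac{24h}{0.62|d|}\le\frac{80h}{|d|}.$$

Each of the rows $1,\dots,N+1$ contains at most $2m$ nonzero entries of $\mu$, and the other rows contain none. The sum of $1/|d|$ over these entries, excluding $p$, is at most $2m(3+2\ln N)$. Each angle is therefore clean with probability at least $3/4$.

By Hoeffding's inequality [16], more than half of the $J$ angles are clean, except with probability $e^{-J/8}\le\delta/|\Omega|$. In that case the median of the values $\hat\mu_\theta$ differs from $\mu(p)$ by less than $\Delta/2$. Take a union bound over $p$. Finally,

$$x(p)=\mu(p)+x(p_1-1,p_2)+x(p_1,p_2-1)-x(p_1-1,p_2-1).$$

Substituting the medians and rounding in the order $\prec$ recovers $\Omega$. ∎

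**Theorem 3.** *Let $r=m-1\ge2$ and $\varepsilon>0$, and suppose that $\Omega$ contains an $r\times r$ square. Consider any method that uses $V$ views, possibly chosen randomly and adaptively. Suppose that it recovers each $\mathcal A$-valued image supported in this square with probability at least $1/2$, under every noise allowed by (2). Then*

$$V\ge\frac{r^2-1}{(\sqrt2r+2)\log_2(1+\sqrt2r/\varepsilon)}.\tag{18}$$

*Proof.* Choose the image uniformly from the $2^{r^2}$ images that take two fixed levels in the square and vanish elsewhere. Each view has at most $\sqrt2r+2$ bins that overlap the square, and their values lie in $[0,\sqrt2r]$. Let the noise round each value down to a multiple of $\varepsilon$.

Once the internal randomness of the method is fixed, at most $(1+\sqrt2r/\varepsilon)^{V(\sqrt2r+2)}$ data sequences can occur. Each sequence leads to one output. Success with probability $1/2$ requires at least $2^{r^2-1}$ sequences, which gives (18). ∎

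These images have $m$ straight arcs, at most $m$ jumps per row, and a zero margin. They therefore belong to the classes of both Theorem 1 and Theorem 2. At noise level $\varepsilon=\Delta/(16L^2)$, the bound (18) is at least $cm/\log(m\log N)$. For fixed $\delta\le1/2$ and an ROI with sides at least $m-1$, Theorem 2 is thus optimal within a factor $O(\log^3N)$.

## V. Discussion

Table I compares the results with the closest earlier work.

TABLE I. VIEW COUNTS AND GUARANTEES. THEOREMS 1 AND 2 ARE APPLIED TO THE WHOLE IMAGE, WITH $m$ FIXED IN THEOREM 1.

| Method | Views | QUBO variables | Type of result |
|---|---|---|---|
| Hybrid refinement [1] | 180 coarse and 60 for the ROI, at $N=180$ | One per ROI pixel and nonzero level | Numerical |
| Annealing with error mitigation [2] | 54 at $N=180$ | 10,800 | Numerical |
| Decision encoding [3] | 50 at $N=256$ | 144 per call | Numerical, approximate |
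| Wavelet compressed sensing [4] | $\gtrsim s$, typically $\gtrsim N$ | None | Proved stable recovery |
| Theorem 1, convex or concave arcs | $O(\log^6N\,(\log\log N)^2)$ | None | Proved exact recovery, constant noise |
| Theorem 1, straight arcs | $O(\log N)$ | None | Proved exact recovery, constant noise |
| Theorem 2 | $O(m\log^2N)$ | None | Proved exact recovery, noise $c/(m\log N)^2$ |

The number of views needed for an exact global stage is governed by the complexity of the edges. Theorem 3 with $r=N$ shows that unrestricted discrete images require at least $cN/\log N$ views at a fixed noise level, so little can be saved in general. For a fixed phantom made of convex shapes, the requirement falls to a power of $\log N$. The global stage is then already exact, and no QUBO stage is needed.

The results have three limitations. First, the constants and the exponent of $k$ are large. At $N=180$ the sufficient view counts exceed $N$, so we do not claim to improve on the 54 or 60 views used experimentally at that size. The improvement lies in the recovery guarantee and in the growth with resolution.

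Second, the probability statements hold for each fixed image, and the pixels to be recovered must take known levels. The guarantee in [4] covers real-valued images and needs no assumption on edge geometry.

Third, the proofs use the strip model with randomized angles and controlled detector offsets. They do not cover the fixed equispaced acquisition of [1]. Theorem 2 also relies on the square shape of the pixels, whereas Theorem 1 treats any model error below a constant per bin as noise.

## VI. Conclusion

We presented a sequential residual refinement method for discrete ROI reconstruction. For images bounded by a fixed number of convex or concave arcs, it recovers every pixel from a polylogarithmic number of views, in polynomial time and under constant adversarial noise. With sub-pixel detector shifts and lower noise, the number of views needed for images with $m$ jumps per row is proportional to $m$ up to logarithmic factors.

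It remains open whether a nearly linear dependence on $m$ is possible with one view per angle and constant noise. The performance of the weighted reconstruction at practical image sizes also remains to be tested.

## References

[1] H. Lee, J. Lee, and K. Jun, "High-fidelity ROI CT reconstruction with limited quantum resources via hybrid classical-quantum refinement," arXiv:2605.29472, 2026.

[2] H. Lee, J. Lee, Y. S. Yang, C. Chu, A. B. Murphy, and K. Jun, "Quantum-inspired and optimization-based CT reconstruction through spin-error mitigation," arXiv:2610.35657, 2026.

[3] A. Wang et al., "High-resolution and high-precision CT reconstruction using quantum annealing under a limited qubit budget," arXiv:2612.03117, 2026.

[4] G. S. Alberti, A. Felisi, M. Santacesaria, and S. I. Trapasso, "Compressed sensing for inverse problems and the sample complexity of the sparse Radon transform," arXiv:2302.03577, 2023.

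[5] F. Natterer, *The Mathematics of Computerized Tomography*. Wiley, 1986.

[6] J. S. Jørgensen and E. Y. Sidky, "How little data is enough? Phase-diagram analysis of sparsity-regularized X-ray CT," arXiv:1412.6833, 2014.

[7] A. Deniţiu, S. Petra, Cl. Schnörr, and Ch. Schnörr, "Phase transitions and cosparse tomographic recovery of compound solid bodies from few projections," arXiv:1311.0423, 2013.

[8] R. J. Gardner and P. Gritzmann, "Discrete tomography: Determination of finite sets by X-rays," *Trans. Amer. Math. Soc.*, vol. 349, pp. 2271–2295, 1997.

[9] P. Dulio and S. M. C. Pagani, "Binary tomography reconstructions with few projections," arXiv:1707.05231, 2017.

[10] H. Kudo, M. Courdurier, F. Noo, and M. Defrise, "Tiny a priori knowledge solves the interior problem in computed tomography," *Phys. Med. Biol.*, vol. 53, 2008.

[11] C. A. Belfiore and J. H. Park, "Decision feedback equalization," *Proc. IEEE*, vol. 67, 1979.

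[12] L. Aizenberg, *Carleman's Formulas in Complex Analysis*. Kluwer, 1993.

[13] N. Littlestone and M. K. Warmuth, "Relating data compression and learnability," Tech. Rep., Univ. of California, Santa Cruz, 1986.

[14] I. Maravić and M. Vetterli, "A sampling theorem for the Radon transform of finite complexity objects," in *Proc. IEEE ICASSP*, 2002.

[15] M. Charikar, K. Chen, and M. Farach-Colton, "Finding frequent items in data streams," in *Proc. ICALP*, 2002.

[16] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.
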